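\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\dn}{\dim_{NA}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\begin{document}
\title{Nagata-Assouad dimension of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th power of an $n$-dimensional compactum has dimension $kn$ or $k(n-1)+1$. We find the corresponding law for the Nagata-Assouad dimension of an arbitrary metric space $X$. If that dimension is $n<\infty$, then either $X^k$ has dimension $kn$ for all $k$, or it has dimension $k(n-1)$ or $k(n-1)+1$ for each $k$. The same holds for capacity dimension, asymptotic dimension with Higson property, and asymptotic dimension of Gromov. The value $k(n-1)$, which is impossible in topology, does occur: there is a space $W$ such that both $W$ and $W\times W$ have dimension $2$.
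\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Nagata-Assouad dimension $\dn$ is the dimension of the Lipschitz category. Lang and Schlichenmaier \cite{LS} showed that it controls the extension of Lipschitz maps. Brodskiy, Dydak, Higes and Mitra then proved the following counterpart of Alexandroff's characterization of covering dimension \cite[Theorem 4.1]{BDHM}.

\begin{Thm}\label{spheres}
If $\dn(X)<\infty$, then $\dn(X)\le n$ if and only if $S^n$ is a Lipschitz extensor of $X$.
\end{Thm}

Here $S^n$ is a {\it Lipschitz extensor} of $X$ if there is $C$ such that each $\lambda$-Lipschitz map from a subset of $X$ to $S^n$ has a $C\lambda$-Lipschitz extension over $X$.

In topology, maps to spheres lead to cohomological dimension, whose main application is to products. Pontryagin showed that dimension is not additive, and Boltyanskii \cite{Bol} found a $2$-dimensional compactum with a $3$-dimensional square. That is the worst possible behavior. By Bockstein theory, an $n$-dimensional compactum satisfies either $\dim X^k=kn$ for all $k$ or $\dim X^k=k(n-1)+1$ for all $k$ (see \cite{Fary} and \cite[Section 3]{DrSurvey}).

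Much less is known for metric dimensions. They are subadditive on products \cite{LS,BDLM}. Exact formulas are available under self-similarity assumptions, which reduce the question to compacta \cite{BL,Leb}, and for products of connected cocompact spaces with $\RR$ \cite{DS}. Dranishnikov \cite{Dr} described asymptotic dimension by bounded integral cohomology, with an asymptotic Bockstein theory as one of the aims. He also showed that the classical results cannot simply be transferred, by constructing $X$ with $\asdim(X\times\RR)=\asdim(X)$. The difficulty is that bounded cohomology has no K\"unneth formula.

Our main result needs no assumption on the geometry of the space.

\begin{Thm}\label{main}
Let $D$ stand for the Nagata-Assouad dimension, the capacity dimension, the asymptotic dimension with Higson property, or the asymptotic dimension. If $X$ is a metric space and $1\le n=D(X)<\infty$, then exactly one of the following holds:
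\begin{itemize}
\item[a.] $D(X^k)=kn$ for all $k$.
\item[b.] $k(n-1)\le D(X^k)\le k(n-1)+1$ for all $k$.
\end{itemize}
\end{Thm}

In particular $D(X\times X)\ge 2D(X)-2$, and $\lim_k D(X^k)/k$ is an integer determined by $D(X\times X)$. For $D=\dn$ this is a statement about Lipschitz extensions. If $S^{kn-1}$ is a Lipschitz extensor of a single power $X^k$, then $S^{m(n-1)+1}$ is a Lipschitz extensor of $X^m$ for every $m$.

For doubling spaces we recover the topological dichotomy (see \ref{doubling}). In general it fails, and the lower bound in \ref{main} is sharp.

\begin{Thm}\label{exotic}
For every $n\ge2$ there is a proper discrete metric space $X$ with
$$\dn(X)=n\quad\text{and}\quad\dn(X^k)=k(n-1)\ \text{ for all }k\ge2.$$
For $n=2$ the same equalities hold for $\asdim$. There is also a countable compact space with these values of $\dn$.
\end{Thm}

To prove \ref{main} we treat the real and the $p$-adic absolute values in the same way. A drop of dimension in one power gives a H\"older inequality for top-dimensional chains in $X$. Its exponent improves without bound when one passes through several scales, and this replaces the K\"unneth formula.

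The example in \ref{exotic} is built by repeatedly replacing triangles, as in the constructions of Pontryagin and of \cite{Dr}. Its new ingredient comes from the geometry of numbers. A self-dual lattice may have only long nonzero vectors while its tensor square has a comparatively short one, as observed by Steinberg (see \cite[Chapter II, \S9]{MH}).

\section{Chains at a given scale}\label{chains}

Products carry the maximum metric, and $N_s(S)$ is the union of the closed $s$-balls centered in $S$. We use the following form of the definition. It is obtained from the one in \cite{LS} by shrinking a cover to a partition and choosing a point in each part.

\begin{Def}\label{defn}
$\dn(Y)\le n$ if there is $C$ such that for every $r>0$ some map $\pi:Y\to Y$ moves points by at most $Cr$ and takes at most $n+1$ values on each set of diameter at most $r$.
\end{Def}

Let $C^r(Y)$ be the oriented chain complex whose simplices are the finite subsets of $Y$ of diameter at most $r$. We also use $C^r(X)^{\otimes k}$, in which the generator $\sigma_1\otimes\dots\otimes\sigma_k$ has {\it support} $\sigma_1\times\dots\times\sigma_k\subset X^k$. Tensor products of maps follow the usual sign rule. Inclusions of one scale into a larger one are denoted by $\iota$ or omitted. For a cochain $\beta$ put $\delta\beta=\beta\partial$, and call $\beta$ a {\it primitive} of $\delta\beta$.

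Coefficients are in $\ZZ$ or in a field $\KK$, which is $\RR$ or $\QQ_p$. The norm of a real or integral chain is the sum of the absolute values of its coefficients. The norm of a $p$-adic chain is their maximum, so it is $0$ or a power of $p$. In both cases $\|c\otimes c'\|=\|c\|\|c'\|$, and the norm of an operator or a cochain is its supremum over generators. The Hahn-Banach theorem holds over $\QQ_p$ for ultrametric seminorms \cite{Ing}.

Constants may depend on the space and on the exponents and degrees considered, but never on the scale or on $p$. We write
$$A\lesssim B\quad\text{for}\quad A\le C\cdot B\ \text{ over }\RR\quad\text{and}\quad A\le B\ \text{ over }\QQ_p .$$

An operator defined at scale $r$ is {\it local} if it sends each generator to a combination of generators of scale $Cr$ supported in the $Cr$-neighborhood of its support. It is {\it controlled} if, in addition, it is integral and of norm at most $C$. Controlled operators have norm $\lesssim1$ over every $\KK$.

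\begin{Lem}\label{carriers}
\begin{itemize}
\item[a.] There are controlled augmentation-preserving chain maps $\mu:C^r(X)^{\otimes k}\to C^r(X^k)$ and $\kappa:C^r(X^k)\to C^r(X)^{\otimes k}$.
\item[b.] A controlled augmentation-preserving chain map from one of these complexes (or from a subcomplex spanned by generators) to the same complex at a larger scale is homotopic to $\iota$ by a controlled homotopy.
\item[c.] If $\dn(X^k)\le q$, then there is a controlled operator $H$ on $C^r(X)^{\otimes k}$ with $\iota=\partial H+H\partial$ in degree $q+1$.
\end{itemize}
\end{Lem}

\begin{proof}
For a) and b) use acyclic carriers. To a generator assign the box $A_1\times\dots\times A_k$, where $A_i$ is the $i$-th projection of its support in a), and the $Cr$-neighborhood of that projection in b). The generators supported in this box span the complex of a full simplex, or a tensor product of such complexes. Cones give an integral contraction of it of norm at most $k$, so the usual induction on the degree produces controlled operators.

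For c) take $\pi:X^k\to X^k$ as in \ref{defn}. The map $\kappa\pi_\#\mu$ vanishes in degree $q+1$, and b) applies to it.
\end{proof}

\begin{Def}
A {\it window} in $Y$ is a pair $w=(r,S)$ with $r>0$ and $S\subset Y$. Put $Q(w)=C^r(Y)/C^r(Y\setminus S)$. We write $(r,S)\prec(r',S')$ if $r'\ge Cr$ and $N_{Cr}(S')\subset S$. A statement holds {\it for $w\prec w'$} if there is a constant $C$ with which it holds for all such pairs of windows.
\end{Def}

The simplices of scale $r$ that meet $S$ form a basis of $Q(w)$, and norms refer to this basis. For $w\prec w'$ a local operator induces a map $Q(w)\to Q(w')$, or $Q(w)^{\otimes k}\to Q(w')^{\otimes k}$, of no greater norm. In particular, cochains on $Q(w')$ restrict to $Q(w)$. By enlarging $C$ one can always insert an intermediate window, $w\prec w_1\prec w'$.

\section{Lipschitz extensions and bounded cochains}

The next proposition is a Lipschitz version of the quantitative obstruction argument of Dranishnikov \cite[\S3]{Dr}.

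\begin{Prop}\label{criterion}
Suppose $\dn(Y)\le q$ and $q\ge2$. Assume that, for $w\prec w'$, every integral $q$-cocycle on $Q(w')$ of norm at most $1$ has an integral primitive on $Q(w)$ of norm at most $C$. Then $\dn(Y)\le q-1$.
\end{Prop}

\begin{proof}
By \ref{spheres} it suffices to extend a Lipschitz map $f:A\to S^{q-1}$, $A\subset Y$, with a bounded loss in the Lipschitz constant. Extend $f$ to a map $g$ from $Y$ to the unit ball of $\RR^q$, losing a factor $\sqrt q$. Rescale $Y$ so that $g$ is $1$-Lipschitz.

Fix a finite $\frac1{100}$-dense subset $F$ of the ball, any $q$ points of which are linearly independent. Pick $g_0:Y\to F$ with $|g_0-g|\le\frac1{100}$. The affine extension of $g_0$ misses $0$ on simplices of dimension less than $q$. Let $u$ be its radial projection to $S^{q-1}$, and let $\omega(\sigma)\in\{0,\pm1\}$ be the degree of $u$ on the boundary of the $q$-simplex $\sigma$. Then $\omega$ is a cocycle on $Q(\frac1{10},\{|g|\le\frac14\})$. It therefore has an integral primitive $\beta$ with $\|\beta\|\le C$ on $Q(r,\{|g|\le\frac12\})$, where $r\le\frac1{10}$ is a positive constant.

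Take a cover of $Y$ of multiplicity at most $q+1$, of mesh at most $r/2$, and of Lebesgue number comparable to $r$. Its barycentric map $\phi:Y\to N$ to the nerve, taken with the $l_1$-metric, has a bounded Lipschitz constant. Choose a point in each member of the cover and pull $u$, $\omega$ and $\beta$ back to $N$. On each $(q-1)$-simplex $\tau$ with $\beta(\tau)\ne0$ change $u$, relative to $\partial\tau$, by a map of degree $-\beta(\tau)$. The obstruction cocycle becomes $\omega-\delta\beta=0$, so the new map extends to $\Phi:N\to S^{q-1}$. We keep the radial projection on each simplex whose image misses $0$ and on which nothing was changed.

Order the vertices of $N$. The values of $g_0$ and $\beta$ on an ordered simplex range over a fixed finite set. Making one Lipschitz choice for each possibility, we get that $\Phi$ is uniformly Lipschitz on simplices. It is then uniformly Lipschitz on $N$, since two points $x,x'$ at distance $\epsilon<1$ are $O(\epsilon)$-close to the normalization of $\min(x,x')$, which lies in both of their carriers.

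If $|g(y)|\ge\frac34$, then $\Phi\phi(y)$ is the radial projection of a point within $\frac1{10}$ of $g(y)$. Hence, with $\chi=\max(0,4|g|-3)$, the map $\chi g+(1-\chi)\Phi\phi$ has norm at least $\frac12$. Its radial projection is the required extension of $f$.
\end{proof}

\begin{Cor}\label{places}
Suppose $\dn(Y)\le q$ and $q\ge2$. Assume that, for $w\prec w'$,
\begin{itemize}
\item[a.] every bounded real $q$-cocycle $\omega$ on $Q(w')$ has a primitive on $Q(w)$ of norm at most $C\|\omega\|$, and
\item[b.] for every prime $p$, every integral $(q-1)$-cycle of $Q(w)$ bounds in $Q(w')$ a $p$-adic chain of norm at most $1$.
\end{itemize}
Then $\dn(Y)\le q-1$.
\end{Cor}

\begin{proof}
A homology class that vanishes over the $p$-adic integers has finite order prime to $p$. So b) says that $H_{q-1}(Q(w);\ZZ)\to H_{q-1}(Q(w');\ZZ)$ is zero.

Take $w\prec w_1\prec w'$ and an integral cocycle $\omega$ on $Q(w')$ with $\|\omega\|\le 1$. Let $\beta$ be a real primitive on $Q(w_1)$ given by a). Its reduction modulo $\ZZ$ is a cocycle, and hence vanishes on the integral cycles of $Q(w)$. As $\RR/\ZZ$ is divisible, that reduction is a coboundary on $Q(w)$. So $\beta-\delta\eta$ is integral for some real cochain $\eta$ with $\|\eta\|\le1$. Now apply \ref{criterion}.
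\end{proof}

\section{Nagata-Assouad dimension of powers}\label{powers}

In this section $\dn(X)\le n$, $n\ge1$, and $k\ge2$.

We first split top-dimensional chains into well separated pieces. Given $r\le s$, choose $\pi:X\to X$ as in \ref{defn} for the scale $5s$. For an $n$-simplex $\sigma$ with a fixed orientation let $\alpha_\sigma(c)$ be the coefficient of $\sigma$ in $\pi_\#c$. Let $U_\sigma$ be the union of the $n$-simplices of scale $s$ that are mapped onto $\sigma$, and put $V_\sigma=N_s(U_\sigma)$. Since $\pi_\#$ vanishes in degree $n+1$, $\alpha_\sigma$ is a cocycle on $Q(s,U_\sigma)$. Moreover,
\begin{equation}\label{disjoint}
\text{a simplex of scale $r$ meets at most one of the sets $V_\sigma$,}
\end{equation}
as otherwise $\pi$ would take $n+2$ values on a set of diameter at most $5s$.

\begin{Prop}\label{holder}
Suppose $\dn(X^k)<kn$ and let $B>0$. For every $r$ there is a map $\pi:X\to X$ moving points by at most $Cr$, with $\pi_\#=0$ on $C^r_j(X)$ for $j>n$, which has the following property. Over every $\KK$ there are operators $h_t:C^r_{n-1}(X)\to C^{Cr}_n(X)$, $t\ge1$, local uniformly in $t$, such that $h_1=0$,
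$$\|h_t\|\lesssim t,\qquad\text{and}\qquad\|\pi_\#-h_t\partial\|\lesssim t^{-B}\ \text{ on }C^r_n(X).$$
For each simplex $\tau$ the chains $h_t(\tau)$ span a finite-dimensional space.
\end{Prop}

\begin{proof}
First let $B=1/(k-1)$. Take $H$ from \ref{carriers}c) with $q=kn-1$. Use the notation above, with $s/r$ a large constant. For an $n$-chain $c$ of $Q(r,V_\sigma)$ we have $\alpha_\sigma(c)^k=\pm\alpha_\sigma^{\otimes k}\bigl(H\partial(c^{\otimes k})\bigr)$. Therefore
$$|\alpha_\sigma(c)|^k\lesssim\|\partial c\|\,\|c\|^{k-1}\le\max\bigl(t\|\partial c\|,\,t^{-B}\|c\|\bigr)^k .$$
Apply the Hahn-Banach theorem to the subspace of pairs $(\partial c,c)$. It gives cochains $\beta_\sigma,\gamma_\sigma$ on $Q(r,V_\sigma)$ with
$$\alpha_\sigma=\delta\beta_\sigma+\gamma_\sigma,\qquad\|\beta_\sigma\|\lesssim t,\qquad\|\gamma_\sigma\|\lesssim t^{-B}.$$
Put $h_t(\tau)=\sum_\sigma\beta_\sigma(\tau)\sigma$. Then $(\pi_\#-h_t\partial)(c)=\sum_\sigma\gamma_\sigma(c)\sigma$. By \eqref{disjoint}, on a given simplex only one $\sigma$ can contribute to these sums, and it does not depend on $t$. All assertions follow; we may take $h_1=0$ since $\|\pi_\#\|\le1$.

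It remains to see that exponents add. Suppose $\pi'_\#=h'_t\partial+g'_t$ at scale $r$ with exponent $B'$, and $\pi''_\#=h''_t\partial+g''_t$ at scale $Cr$ with exponent $B''$. Then
$$\pi''_\#\pi'_\#=(h''_t\pi'_\#+g''_th'_t)\,\partial+g''_tg'_t .$$
The operator in parentheses has norm $\lesssim t$, and $\|g''_tg'_t\|\lesssim t^{-B'-B''}$.
\end{proof}

\begin{Thm}\label{upper}
If $\dn(X^k)<kn$, then $\dn(X^m)\le m(n-1)+1$ for all $m$.
\end{Thm}

\begin{proof}
Put $q_0=m(n-1)+1$. Apply \ref{holder} with $B=m$, and extend $h_t$ by zero to the other degrees. Let $\rho=2$ over $\RR$ and $\rho=p^{1/m}$ over $\QQ_p$. For $i\ge0$ put
$$f_i=\pi_\#-\partial h_{\rho^i}-h_{\rho^i}\partial,\qquad u_i=h_{\rho^{i+1}}-h_{\rho^i}.$$
The chain map $f_i$ has norm $\lesssim\rho^i$ in all degrees and norm $\lesssim\rho^{-mi}$ in degrees at least $n$. The operators
$$G_i=\sum_{a=1}^m f_{i+1}^{\otimes(a-1)}\otimes u_i\otimes f_i^{\otimes(m-a)}$$
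on $C^r(X)^{\otimes m}$ are uniformly local and satisfy $\partial G_i+G_i\partial=f_i^{\otimes m}-f_{i+1}^{\otimes m}$.

A generator of degree at least $q_0$ has a factor of degree at least $n$, and $u_i$ vanishes on that factor. So in degrees at least $q_0$,
$$\|G_i\|\lesssim\rho^{-mi}\rho^{(m-1)(i+1)}=\rho^{m-1-i},\qquad\|f_i^{\otimes m}\|\lesssim\rho^{-i}.$$
In these degrees $G=\sum_iG_i$ converges on each generator, inside a finite-dimensional space. Over $\RR$ its norm is bounded. Over $\QQ_p$ its norm is less than $p$, hence at most $1$.

By \ref{carriers}b) we have $\iota-\mu\pi_\#^{\otimes m}\kappa=\partial E+E\partial$ with $E$ controlled. Put $G'=E+\mu G\kappa$, so that $\|G'\|\lesssim 1$. For every $z\in C^r(X^m)$ of degree at least $q_0$,
\begin{equation}\label{limit}
z-\partial G'z=E\partial z+\lim_{I\to\infty}\sum_{i<I}\mu G_i\kappa\,\partial z .
\end{equation}

Let $q>q_0$. In degree $q$ the right side of \eqref{limit} equals $G'\partial z$, so $\omega G'$ is a primitive as required in \ref{places}a). If $z$ represents a $(q-1)$-cycle of $Q(w)$, then the right side vanishes in $Q(w')$ by locality. This gives \ref{places}b). Starting from $\dn(X^m)\le mn$, we may therefore lower the bound one step at a time until it reaches $q_0$.
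\end{proof}

A larger drop of dimension turns the H\"older inequality into a linear one.

\begin{Prop}\label{linear}
Suppose $\dn(X^k)\le k(n-1)$. For $w\prec w'$ and over every $\KK$,
$$|\omega(c)|\lesssim\|\omega\|\,\|\partial c\|$$
for all bounded $n$-cocycles $\omega$ on $Q(w')$ and all $n$-chains $c$ of $Q(w)$.
\end{Prop}

\begin{proof}
Take $w\prec w_1\prec w'$ and put $e=\partial c$. The cycle $e^{\otimes k}$ is the boundary of $c\otimes e^{\otimes(k-1)}$, which has degree $k(n-1)+1$. By \ref{carriers}c) we get $e^{\otimes k}=\partial H(e^{\otimes k})$ in $Q(w_1)^{\otimes k}$. Evaluating $b^{\otimes k}$ on both sides gives
\begin{equation}\label{almost}
|b(e)|^k\lesssim\|\delta b\|\,\|b\|^{k-1}\|e\|^k
\end{equation}
for every bounded $(n-1)$-cochain $b$ on $Q(w_1)$.

Assume $\|\omega\|=1$. Apply \ref{holder} with $B=k$ at the scale of $w_1$. For $\rho>1$ put $b_i=\omega(h_{\rho^{i+1}}-h_{\rho^i})$. These are cochains on $Q(w_1)$ with
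$$\|b_i\|\lesssim\rho^{i+1},\qquad\|\delta b_i\|\lesssim\rho^{-ki},\qquad\omega(\pi_\#c)=\sum_{i\ge0}b_i(e).$$
By \eqref{almost}, $|b_i(e)|\lesssim\rho^{(k-1-i)/k}\|e\|$. Take $\rho=2$ over $\RR$, and let $\rho\to1$ over $\QQ_p$. In both cases $|\omega(\pi_\#c)|\lesssim\|e\|$. Finally, $\omega(c)-\omega(\pi_\#c)=\omega(Ee)$ for a controlled homotopy $E$.
\end{proof}

\begin{Thm}\label{lower}
If $\dn(X)=n$, then $\dn(X^k)\ge k(n-1)$.
\end{Thm}

\begin{proof}
Suppose $\dn(X^k)<k(n-1)$, so $n\ge2$. We obtain a contradiction by checking the hypotheses of \ref{places} for $Y=X$ and $q=n$. Hypothesis a) follows from \ref{linear} and the Hahn-Banach theorem.

For b) take $w\prec w_1\prec w'$ and an integral $(n-1)$-cycle $z$ of $Q(w)$. By \ref{carriers}c) the cycle $z^{\otimes k}$ bounds in $Q(w_1)^{\otimes k}$. By the K\"unneth formula over the field $\QQ_p$, we have $z=\partial c$ for a $p$-adic chain $c$ of $Q(w_1)$. The $p$-adic norm of $z$ is at most $1$, so \ref{linear} gives $|\omega(c)|\le\|\omega\|$ for all bounded cocycles $\omega$ on $Q(w')$. By the Hahn-Banach theorem, the distance from $c$ to the boundaries of $Q(w')$ is at most $1$. Since nonzero norms are powers of $p$, $c$ differs by a boundary from a chain $c'$ with $\|c'\|\le1$, and $z=\partial c'$.
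\end{proof}

Theorems \ref{upper} and \ref{lower}, together with $\dn(X^k)\le kn$, prove \ref{main} for $D=\dn$.

\begin{Thm}\label{doubling}
If $X$ is doubling and $\dn(X)=n$, then either $\dn(X^k)=kn$ for all $k$, or $\dn(X^k)=k(n-1)+1$ for all $k$.
\end{Thm}

\begin{proof}
We must exclude $\dn(X^k)\le k(n-1)$, and may assume $n\ge2$. Suppose that inequality holds. We check the hypothesis of \ref{criterion} with $q=n$.

Let $r$ be the scale of $w$. Define $\pi,\alpha_\sigma,V_\sigma$ as at the start of this section, with $3r$ in place of $r$ and with $s/r$ a large constant. By \ref{linear} and the Hahn-Banach theorem, $\alpha_\sigma$ has a primitive on $Q(3r,V_\sigma)$ over the $p$-adic integers, for every $p$.

Let $Z$ be a maximal $r$-separated subset of $X$, and let $\nu:X\to Z$ move points by at most $r$. On simplices with vertices in $Z$, the equation $\delta\beta_\sigma=\alpha_\sigma$ is a linear system with coefficients $0,\pm1$. Its size is bounded, because $X$ is doubling and $V_\sigma$ has diameter $O(r)$. It is solvable over the $p$-adic integers for all $p$, hence over $\ZZ$. There are finitely many such systems, so the solutions $\beta_\sigma$ can be chosen uniformly bounded.

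Given an integral cocycle $\omega$ on $Q(w')$ of norm at most $1$, the cochain $\sum_\sigma\omega(\sigma)\beta_\sigma\nu_\#$ is an integral primitive of $\omega\pi_\#\nu_\#$ on $Q(w)$. It is bounded by \eqref{disjoint}. Since $\pi_\#\nu_\#$ is homotopic to $\iota$ by a controlled homotopy, $\omega$ has such a primitive too. Thus $\dn(X)\le n-1$, a contradiction.
\end{proof}

\section{Microscopic, macroscopic and asymptotic dimensions of powers}

The remaining cases of \ref{main} follow by changing the metric. For $\asdim$ we use a variant of \cite[Theorem 5.1]{BDHM}; see also \cite{Saw}.

\begin{Lem}\label{remetrize}
If $\asdim(X,d)<\infty$ and $k\ge1$, then there is a metric $d'$ on $X$ such that $\dn((X,d')^j)=\asdim((X,d)^j)$ for all $j\le k$.
\end{Lem}

\begin{proof}
Choose $R_1=1$ and $R_{i+1}\ge2R_i$ so that each $X^j$, $j\le k$, has a self-map that moves points by at most $R_{i+1}$ and takes at most $\asdim(X^j)+1$ values on sets of diameter at most $R_i$. For $x\ne y$ put $d'(x,y)=\min\{i\mid d(x,y)\le R_i\}$. This is a metric coarsely equivalent to $d$, and the same formula relates the two metrics on $X^j$. The chosen maps show that $\dn((X,d')^j)\le\asdim(X^j)$. The reverse inequality holds because $\asdim$ is a coarse invariant bounded by $\dn$.
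\end{proof}

\begin{proof}[Proof of \ref{main}]
The case $D=\dn$ was settled in Section~\ref{powers}. By \cite[Section 2]{BDHM}, the capacity dimension of $(X,d)$ is $\dn(X,\min(d,1))$. Its asymptotic dimension with Higson property is $\dn(X,\max(d,1))$, the formula being applied to distinct points. Both changes of metric commute with taking powers. For $\asdim$, apply \ref{remetrize} to the exponents $1$, $2$ and $k$. The value of $\asdim(X^2)$ decides which alternative holds for $k$.
\end{proof}

\section{A space of dimension two with a square of dimension two}

We use the theorem of Conway and Thompson \cite[Chapter II, Theorem 9.5]{MH}: there are self-dual lattices in Euclidean spaces whose shortest nonzero vectors are arbitrarily long.

Let $\Lambda$ be a self-dual lattice, $b$ a shortest nonzero vector, and $\lambda=|b|\ge1$. As $b$ is primitive, there is $a\in\Lambda$ with $\langle a,b\rangle=1$.

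\begin{Lem}\label{block}
For all sufficiently large $R$ there are a finite simplicial $2$-complex $T$, a circle $\partial T\subset T$ with three edges, and a $1$-cocycle $\xi=(\xi',\xi'')$ on $T$ with values in $\Lambda\oplus\Lambda$ such that:
\begin{itemize}
\item[a.] $|\xi|\le4R$, and $\xi$ takes the values $(a,b),0,0$ on the edges of $\partial T$.
\item[b.] Every integral $1$-cocycle on $T$ of norm less than $R\lambda/6$ vanishes on the cycle $\partial T$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix a basis of $\Lambda\oplus\Lambda$. Let $R$ exceed both $|(a,b)|$ and four times the total length of the basis. Start with a wedge of circles $C'_e$, one for each basis vector $e$. For every lattice vector $u$ with $0<|u|\le R$ add a circle $C_u$. All these circles have three edges, on which $\xi$ takes the values $e,0,0$ or $u,0,0$ respectively.

Write $u$ as a sum of basis vectors and their negatives, with all partial sums of length at most $2R$. Join $C_u$ to the corresponding loop in the wedge by an annulus, triangulated with a ring of new vertices. Cutting the annulus open, we see that $\xi$ extends over it as the coboundary of a function bounded by $2R$. This defines $T$ and $\xi$. Put $\partial T=C_{(a,b)}$.

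The cocycle $\xi$ identifies $H_1(T)$ with $\Lambda\oplus\Lambda$. So an integral cocycle acts on homology as $\langle v,\cdot\rangle$ for some $v\in\Lambda\oplus\Lambda$. If $v\ne0$, pick a lattice vector $u$ within $R/4$ of $3Rv/(4|v|)$. The value of the cocycle on $C_u$ is then at least $R\lambda/2$, which proves b).
\end{proof}

Choose lattices $\Lambda_j$ with minima $\lambda_j$, and integers $M_j\ge2^{j+1}$, by induction on $j\ge0$. Write $B_j=M_0\cdots M_j$ and $B_{-1}=1$. First take $\sqrt{\lambda_j}>6B_{j-1}$. Then take $M_j$ so large that the construction of \ref{block} applies with $R_j=M_j/\sqrt{\lambda_j}$, and call the resulting complex $T_j$. Thus
\begin{equation}\label{growth}
B_j<R_j\lambda_j/6 .
\end{equation}

For $L\ge1$ define complexes $K^L_L,K^L_{L-1},\dots,K^L_0$ as follows. $K^L_L$ is a triangle. To get $K^L_j$, subdivide each triangle of $K^L_{j+1}$ into $M_{j+1}^2$ congruent triangles, and replace each small triangle $\sigma$ by a copy $T_\sigma$ of $T_j$, glued along $\partial T_j=\partial\sigma$. Identify $K^L_L$ with a triangle of $K^{L+1}_L$ that is disjoint from the outer circle $\partial K^{L+1}_{L+1}$. With compatible choices this gives inclusions $K^L_j\subset K^{L+1}_j$. Put $K_j=\bigcup_LK^L_j$, and let $K'_j$ be its $M_j$-fold subdivision.

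Let $\psi:K_j\to K'_{j+1}$ be the simplicial map that fixes the old vertices and sends the other vertices of $T_\sigma$ to a vertex of $\sigma$. Let $\psi_j:K_0\to K_j$ be the composition of these maps. Each vertex of $K_j$ is a vertex of $K_0$ and is fixed by $\psi_j$.

\begin{Def}
$W$ is the set of vertices of $K_0$ with the metric
$$d(x,y)=\sup_{j\ge0}\,2^j\|\psi_j(x)-\psi_j(y)\|_1,$$
where the norm is taken in the barycentric coordinates of $K_j$.
\end{Def}

On each simplex the map $K_j\to K_{j+1}$ is affine and $\frac12$-Lipschitz. Hence $d(x,y)\le2^{j+1}$ if $\psi_j(x)$ and $\psi_j(y)$ lie in one simplex. In particular $d$ is finite, and the chain complexes $C(K_j)$ and $C(K'_{j+1})$ lie in $C^{2^{j+1}}(W)$. Distinct points are at distance at least $2$. The vertices of $K_0^L$ are at distance at least $2^{L+1}$ from those outside $K_0^{L+1}$, so $W$ is proper.

Let $\pi_j(x)$ be a vertex of $K_j$ at which $\psi_j(x)$ has a largest coordinate. The map $\pi_j$ moves points by at most $2^{j+1}$. It sends each set of diameter at most $2^{j-2}$ into a simplex of $K_j$. Hence $\dn(W)\le2$.

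\begin{Prop}\label{alive}
$\asdim(W)=2$, and $\dn(W\times\ZZ^m)=m+2$ for all $m\ge0$.
\end{Prop}

\begin{proof}
Only the lower bounds need proof. Put $n=m+2$ and $I=[0,1]$. Fix a continuous map $F:\Delta^2\times I^m\to\Delta^n$ that sends $\Delta^2\times\partial I^m$ to a vertex and maps $\partial\Delta^2\times I^m$ to $\partial\Delta^n$ with degree one. Let $Y_L$ be the product of the vertex set of $K^L_0$ and $\{0,\dots,2^L\}^m$. Label $(x,y)\in Y_L$ by a vertex of $\Delta^n$ at which $F(\psi_L(x),2^{-L}y)$ has a largest coordinate.

If $\dn(W\times\ZZ^m)<n$, take $L=2l$ with $l$ large. If $m=0$ and $\asdim(W)<2$, take $l=0$ and $L$ large. In both cases there is $\pi:Y_L\to Y_L$ that moves points by $o(2^L)$ and takes at most $n$ values on sets of diameter at most $2^{l+1}$.

Give the cube $J=[0,2^L]^m$ its standard triangulation with vertices in $(2^l\ZZ)^m$, and triangulate $K^L_l\times J$ without new vertices. Send each vertex $v$ to the label of $\pi(v)$. This is a simplicial map to $\partial\Delta^n$. For large $L$ it is constant on $K^L_l\times\partial J$, and it is a simplicial approximation of $F$ on $\Sigma\times J$, where $\Sigma=\partial K^L_L$ is the outer circle.

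Pull back the cocycle dual to a facet of $\Delta^n$, and evaluate it on $\tau\times J$ for each edge $\tau$. We obtain an integral $1$-cocycle on $K^L_l$ with value $\pm1$ on $\Sigma$. Its norm is at most $(m+1)!\,2^{m(L-l)}$, which is at most $B_l$ because $B_l\ge 2^{l^2/2}$.

An integral cocycle on $K^L_j$ of norm at most $B_j$ vanishes on every $\partial T_\sigma$, by \eqref{growth} and \ref{block}b). So it is a cocycle on the subdivision of $K^L_{j+1}$. Summing it along subdivided edges gives a cocycle on $K^L_{j+1}$ of norm at most $B_{j+1}$, with the same value on $\Sigma$. By induction we reach a cocycle on the triangle $K^L_L$ that does not vanish on its boundary, which is impossible.
\end{proof}

The proof shows that removing the triangles of $K'_{j+1}$ requires integers much larger than $M_j$. In a product of two or three factors it can be done with integers of size $M_j^2$ or $M_j^3$.

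\begin{Lem}\label{tensor}
For $k=2,3$ there is a local integral operator $H_k:C(K_j)^{\otimes k}\to C(K'_{j+1})^{\otimes k}$ of norm $O(M_j^k)$ such that $\psi_\#^{\otimes k}=\partial H_k+H_k\partial$ in degrees greater than $k$. The constants do not depend on $j$.
\end{Lem}

\begin{proof}
We drop the index $j$ from the parameters. The cocycles $\phi_1=\langle\xi',b\rangle$ and $\phi_2=\langle a,\xi''\rangle$ on $T_\sigma$ have norms $O(R\lambda)$ and $O(R^2)$, and $\lambda\le R$. Both restrict on $\partial\sigma$ to the cochain $\gamma$ with values $1,0,0$. For an edge $\tau$ of $T_\sigma$ put
$$h_i(\tau)=\bigl(\gamma(\psi_\#\tau)-\phi_i(\tau)\bigr)\sigma,$$
and put $h_i=0$ in other degrees. This is well defined, as it vanishes on the edges of $\partial\sigma$. The chain map $g_i=\psi_\#-\partial h_i-h_i\partial$ vanishes in degree $2$. On edges of $T_\sigma$,
$$g_i(\tau)=\phi_i(\tau)\,\partial\sigma+O(1),\qquad h_i(\tau)=-\phi_i(\tau)\,\sigma+O(1).$$

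The operator $H=h_1\otimes\psi_\#+g_1\otimes h_2$ is a homotopy from $\psi_\#^{\otimes2}$ to $g_1\otimes g_2$, and the latter vanishes in degrees greater than $2$. The norm of $H$ is $O(R^2)$ on all generators except products of two edges $\tau\subset T_\sigma$, $\tau'\subset T_{\sigma'}$. On those,
$$H(\tau\otimes\tau')=\phi_1(\tau)\phi_2(\tau')\,\partial\sigma\otimes\sigma'+O(R^2).$$
Define
$$Z(\tau\otimes\tau')=\bigl(\langle\xi'(\tau),\xi''(\tau')\rangle-\phi_1(\tau)\phi_2(\tau')\bigr)\,\partial\sigma\otimes\sigma',$$
and $Z=0$ on all other generators. By \ref{block}a) and $\langle a,b\rangle=1$, the coefficient vanishes if $\tau\subset\partial\sigma$ or $\tau'\subset\partial\sigma'$, so $Z$ is well defined. The coefficient is bilinear in $\xi(\tau)$ and $\xi(\tau')$, and $\xi$ is a cocycle, so $Z\partial=0$.

Put $H_2=H+Z$. Its norm is $O(R^2)=O(M^2)$, and the chain map $F_2=\psi_\#^{\otimes2}-\partial H_2-H_2\partial$ vanishes in degrees greater than $2$.

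Finally, $H_3=h_1\otimes\psi_\#^{\otimes2}+g_1\otimes H_2$ is a homotopy from $\psi_\#^{\otimes3}$ to $g_1\otimes F_2$, which vanishes in degrees greater than $3$. Its norm is $O(R^3\lambda)=O(M^3)$.
\end{proof}

\begin{Prop}\label{dead}
$\dn(W^k)\le k$ for all $k\ge2$.
\end{Prop}

\begin{proof}
By subadditivity we may assume $k\in\{2,3\}$. Since $\dn(W^k)$ is finite, it suffices to check the hypothesis of \ref{criterion} on primitives for each $q>k$. Let $r$ be the scale of $w$, and let $\omega$ be an integral $q$-cocycle on $Q(w')$ of norm at most $1$. For $r<2$ there are no $q$-simplices at scale $r$. Otherwise choose $j$ with $2^{j-4}<r\le2^{j-3}$. All operators below are local, so all cochains have the required supports.

By \ref{carriers}b), $\iota-\psi_\#^{\otimes k}=\partial E+E\partial$ on $C(K_j)^{\otimes k}$ with $E$ controlled. So $\beta=\omega\mu(E+H_k)$ is an integral primitive of $\omega\mu$ on $C(K_j)^{\otimes k}$, of norm $O(M_j^k)$. We spread it over the subdivision.

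Regard the vertices of $K'_j$ as real $0$-chains of $K_j$, and oriented chains as exterior products of vertices. Then
$$\Omega[x_0,\dots,x_i]=x_0\wedge\dots\wedge x_i=x_0\wedge(x_1-x_0)\wedge\dots\wedge(x_i-x_0)$$
defines a real chain map $C(K'_j)\to C(K_j)$ of norm at most $(2/M_j)^i$ in degree $i$. Let $\theta:K'_j\to K_j$ be a simplicial approximation of the identity. Cones inside the simplices of $K_j$ give a local real homotopy of bounded norm between $\theta_\#$ and $\Omega$.

The map $\psi\pi_{j-1}$ is simplicial from scale $r$ to $K'_j$. So there are chain maps from $C^r(W^k)$ to $C(K_j)^{\otimes k}$,
$$U=(\theta\psi\pi_{j-1})_\#^{\otimes k}\,\kappa,\qquad V=\bigl(\Omega(\psi\pi_{j-1})_\#\bigr)^{\otimes k}\kappa,$$
and $U-V=\partial P+P\partial$ for a local real operator $P$ of bounded norm. In degree $q-1\ge k$ we have $\|V\|=O(M_j^{-k})$. Now
$$\beta U=\beta V+\omega\mu P+\delta(\beta P),$$
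and the first two terms on the right are bounded. Round the values of $\beta P$ towards zero to get an integral cochain $\eta$. Then $\beta U-\delta\eta$ is a bounded integral primitive of $\omega\mu U$. Since $\mu U$ is homotopic to $\iota$ by a controlled homotopy, $\omega$ has a bounded integral primitive on $Q(w)$.
\end{proof}

\begin{proof}[Proof of \ref{exotic}]
Let $X=W\times\ZZ^{n-2}$. By \ref{alive}, $\dn(X)=n$. By \ref{dead}, $\dn(X^k)\le k+k(n-2)=k(n-1)$ for $k\ge2$, and \ref{main} gives equality. For $n=2$ the same argument applies to $\asdim$, because $\asdim\le\dn$.

For the compact example, exhaust $X$ by finite sets $F_1\subset F_2\subset\dots$ with at least two points. Rescale them so that the diameter of $F_{i+1}$ is at most half of the least distance in $F_i$. In their disjoint union, let the distance between points of different pieces be the larger of the two diameters. The completion $Y$ is countable and compact.

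At scale $r$ the space $Y$ splits into parts more than $r$ apart, each of diameter at most $r$, with the possible exception of a single piece $F_i$. Hence $\dn(Y^k)\le\dn(X^k)$. The proof of \ref{alive} uses only finite subsets of $X$, so $\dn(Y)=n$. Apply \ref{main} once more.
\end{proof}

For discrete spaces $\dn$ equals the asymptotic dimension with Higson property, and for bounded spaces it equals the capacity dimension \cite[Section 2]{BDHM}. So the lower bound in \ref{main} is attained in all four theories.

We have not determined how the choice between the two values in \ref{main}b) depends on $k$. By subadditivity, the exponents giving the lower value form an additive semigroup.

\begin{Problem}
Which subsemigroups of $\{2,3,\dots\}$ have the form $\{k\mid\dn(X^k)=k(n-1)\}$ for a metric space $X$ with $\dn(X)=n$?
\end{Problem}

\end{document}
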